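# Instance-Optimal Enumeration of Distinct Shortest Walks for RPQs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the enumeration of the distinct shortest walks that match a regular path query, when each walk is given as an edit script from the previous one. The size of the output then depends on the order of the answers. The best order is a travelling salesman path through exponentially many walks.

We show that, for every fixed query, this optimum can be matched up to a constant factor on every database, in running time as well as in output size. After a polynomial preprocessing, and in polynomial space, each walk is produced with a delay linear in its distance to the previous one. The expected sum of these distances is within a constant factor of the minimum over all orders. This holds for both the Hamming and the Levenshtein distance.

When the query is part of the input, a deterministic algorithm with polynomial delay and space comes within a factor $2+\varepsilon$ of the optimal output size.

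## 1 Introduction

Under all-shortest-walks semantics, a regular path query (RPQ) returns every matching walk of minimal length between two vertices of a graph database. David, Francis and Marsault showed how to list these walks efficiently, even though the query may accept a single walk in many ways.

**Theorem 1** ([11]). *Given a database $\mathcal D$ and a nondeterministic automaton $\mathcal A$, the distinct shortest matching walks can be enumerated with preprocessing $O(|\mathcal D|\times|\mathcal A|)$ and delay $O(\lambda\times|\mathcal A|)$, where $\lambda$ is their length.*

For a fixed query, this delay is the time needed to write one walk. The same authors observe that answers tend to overlap, and suggest lowering the delay by writing only what changes, in a well-chosen order. The handling of large outputs has since been singled out as a challenge for graph query languages [13, Section 7.1]; see also [3]. This leads to the following problem.

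> **Differential Shortest Walks**
> **Inputs:** A multi-labeled multi-edge database $\mathcal D$ and two vertices $s,t$.
> **Query:** A nondeterministic finite automaton $\mathcal A$.
> **Output:** Each shortest matching walk from $s$ to $t$, exactly once. The first is written in full, and every other one as an edit script from its predecessor.

Let $d$ be the edit distance and $N$ the number of answers. Every algorithm for this problem, whatever its preprocessing, spends time at least

$$\mathrm{opt}=\lambda+\min_{w_1,\dots,w_N}\ \sum_{i<N} d(w_i,w_{i+1}),$$

where the minimum ranges over all orders of the answers. Depending on the database, opt can be as small as $\Theta(N)$ or as large as $\lambda N$. The natural goal is therefore *instance optimality* [12], that is, time $O(\mathrm{opt})$ on each database.

There are three obstacles. First, the usual approximations for travelling salesman paths store a spanning tree, which here has exponential size. Second, the global structure of the answers is intractable: deciding whether two shortest paths are linked by a sequence of one-vertex changes is PSPACE-complete [5]. Third, when $\mathrm{opt}=O(N)$, the algorithm has constant time on average to find a nearby answer that it has not yet returned.

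Earlier work addresses different questions. Amarilli and Monet [4] characterize the regular languages that can be listed with boundedly many edits per word, and Amarilli et al. [3] study such orders for all the walks of a graph. Both rely on moving between objects of different lengths. Other approaches change the output format to a compressed one [2, 14]. Combinatorial Gray codes [16] are mostly designed for one family of objects at a time. A general method of Merino and Mütze [15] follows the edges of a 0/1-polytope. To our knowledge, none of these comes with a guarantee relative to opt.

**Contributions.** We give an instance-optimal algorithm. In both theorems below, $d$ may be the Hamming distance or the Levenshtein distance.

**Theorem 2.** *For every fixed automaton $\mathcal A$, Differential Shortest Walks has a randomized algorithm that is always correct and has the following properties.*

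1. *Its preprocessing time and its memory usage are polynomial in $|\mathcal D|$.*
2. *The delay between consecutive answers $w$ and $w'$ is $O(d(w,w'))$, in the worst case.*
3. *The expected duration of the whole enumeration phase is $O(\mathrm{opt})$.*

The constant in item 3 and the degree of the polynomial depend on $\mathcal A$. The preprocessing is not linear, so Theorem 1 remains preferable when there are few answers. If only the size of the output matters, the dependence on the query becomes polynomial.

**Theorem 3.** *Given $\mathcal D$, $\mathcal A$ and $\varepsilon>0$, Differential Shortest Walks can be solved deterministically with total output length at most $(2+\varepsilon)\,\mathrm{opt}$, and with delay and space polynomial in $|\mathcal D|$, $|\mathcal A|$ and $1/\varepsilon$.*

The proofs rest on two ideas. The first is that, among the words of a given length accepted by an automaton, each word is a near neighbour of only polynomially many others. Most of a minimum spanning tree can therefore be explored locally, at polynomial cost per answer.

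The second idea removes this polynomial cost. We partition the answers into products of a set of prefixes and a set of suffixes, and show that the partition increases the optimum by only a constant factor. The local exploration is then run on prefixes and suffixes separately, and each result is reused for many answers.

**Outline.** Section 2 fixes notation. Section 3 presents the algorithm and Section 4 derives Theorem 2. Section 5 proves Theorem 3 and treats related problems. The lemmas of Section 3 are proved in Appendix A.

## 2 Preliminaries

### 2.1 Graph databases and queries

A *database* $\mathcal D$ is a directed multigraph $(V,E)$ in which each edge carries a set of labels. A walk *matches* an automaton $\mathcal A$ with state set $Q$ if one can pick a label on each of its edges so as to spell an accepted word.

The *answers* are the matching walks from $s$ to $t$ of minimal length $\lambda$. We write $S$ for their set and $N=|S|$, and we view them as words of length $\lambda$ over the alphabet $E$. We assume that $S\ne\emptyset$ and $\lambda\ge1$. Note that $\lambda<|V||Q|$. The machine model is a RAM with words of logarithmic size.

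### 2.2 Edit scripts

A *script* is a list of operations, each with its position. For the Hamming distance, the only operation is the substitution of a letter. For the Levenshtein distance, insertions and deletions are also allowed. We fix one of the two, and write $d(w,w')$ for the length of a shortest script from $w$ to $w'$. Between two answers, such a script has length at most $\lambda$ and can be computed in time $O(\lambda^2)$.

A shortest script, of length $\delta$, yields an *alignment*. This is an order-preserving matching between equal letters of the two words, which leaves at most $\delta$ letters of each word unmatched. Cutting the alignment at any point gives factorizations $w=xy$ and $w'=x'y'$ with $d(x,x')+d(y,y')=\delta$. For the Hamming distance, matched letters have the same position.

**Example 4.** Take in series two disjoint paths of length $\ell$ with common ends, then $\ell$ pairs of parallel edges, then again two disjoint paths of length $\ell$. Let the query accept everything, so that $N=2^{\ell+2}$. A depth-first search from either end replaces a long path at least every second step, and makes $\Omega(\lambda N)$ edits. Running a binary Gray code on the middle part shows that $\mathrm{opt}=O(N)$.

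The query also matters. Take pairs of parallel edges labeled $a$ and $b$, separated by long paths labeled $b$, and ask for an even number of $a$'s. Two edits per answer suffice. Yet any two runs of the minimal automaton differ along an entire long path. Distances in the product of the database and the automaton thus say little about distances between answers.

### 2.3 Spanning trees

Let $Z$ be a finite set with an integer-valued metric bounded by $\lambda$. We write $\mu(Z)$ for $\lambda$ plus the weight of a minimum spanning tree (MST) of $Z$, with $\mu(\emptyset)=0$. We write $\kappa_r(Z)$ for the number of connected components obtained by joining all pairs at distance at most $r$.

The following facts are standard; see [8] for the first and [17] for the second.

- **(F1)** An MST of $Z\neq\emptyset$ has exactly $\kappa_r(Z)-1$ edges longer than $r$. Hence $\mu(Z)=\sum_{r=0}^{\lambda-1}\kappa_r(Z)\ge|Z|$.
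- **(F2)** Listing a spanning tree in preorder gives a sequence whose length is at most twice the weight of the tree.
- **(F3)** If $Z'\subseteq Z$, then $\mu(Z')\le2\mu(Z)$. Moreover $\mu(Z_1\cup Z_2)\le\mu(Z_1)+\mu(Z_2)$.

The first part of (F3) follows from (F2) by skipping elements. The second follows by joining two trees with one edge. Since an order of the answers is a spanning path, we have $N\le\mu(S)\le\mathrm{opt}$.

### 2.4 Trellises

A *trellis* is a directed graph whose *nodes* are arranged in layers. Its *arcs* go from one layer to the next and carry letters. The first layer consists of a source and the last of a sink. The size of a trellis is its number of nodes and arcs.

We write $W(p,p')$ for the set of words read from node $p$ to node $p'$. The *words of the trellis* are those read from the source to the sink.

To represent $S$, apply the subset construction to $\mathcal A$. Layer $j$ contains the pairs $(v,U)$ such that some walk of length $j$ from $s$ to $v$ reaches exactly the state set $U$. Arcs are labeled by edges of $\mathcal D$. Merge the accepting pairs $(t,U)$ of layer $\lambda$ into a sink, and delete the nodes that do not lead to it.

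Let $n>\lambda$ be the size of this trellis and let $c=2^{|Q|}$. It has three properties.

- Its words are the answers, and each word read from a given node follows a single path.
- An arc labeled $e$ leads to a node whose vertex is the target of $e$.
- At most $c$ nodes have the same vertex.

For the last property, suppose that a pair $(v,U)$ occurred in two layers. Joining a prefix to the earlier occurrence with a suffix from the later one would give a matching walk shorter than $\lambda$.

For a node $z$, let $\mathrm{pre}(z)$ and $\mathrm{suf}(z)$ count the words from the source to $z$ and from $z$ to the sink. These numbers are computable in polynomial time, and

$$\mathrm{pre}(z)\cdot\mathrm{suf}(z)\le N.\tag{1}$$

## 3 The algorithm

Figure 1 gives the pseudocode. The function Split belongs to the preprocessing, and partitions most answers into products. The function Cluster lists one factor of a product in small groups of nearby words. The function Enumerate combines these groups. Its scripts pass through a queue, described in Section 4.2, which regulates the delay.

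```
Main
    build the trellis and compute N
    if N ≤ N₀
        list S, compute an MST, store the scripts of its preorder
        output the stored scripts
    else
        Split
        Enumerate

Split
    choose a threshold for each vertex and find the rich nodes
    draw a uniformly random order on the vertices
    build the box X_z·Y_z of each rich node z

Enumerate
    for each wide box X·Y
        for each batch 𝒳 produced by Cluster(X)
            for each batch 𝒴 produced by Cluster(Y)       // one round
                for each C in 𝒳 and C' in 𝒴
                    emit the answers of the tile C·C'
                m ← number of answers emitted in this round
                emit the next ⌈m/n²⌉ leftover answers, while any remain
```
*Figure 1: The main algorithm.*

### 3.1 Split

Let $K\ge1$ be a parameter, which Section 3.3 sets to a polynomial in $n$. Put

$$K^*=Kn^{8c},\qquad N_0=4n^4(K^*)^2 .$$

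If $N\le N_0$, there are only polynomially many answers, and (F2) gives Theorem 2 directly. From now on, $N>N_0$.

We want to cut each answer at a node that has many prefixes and many suffixes, in such a way that nearby answers are usually cut at the same vertex. As Example 4 shows, nearby answers may cross a vertex in different states. We therefore place the threshold for "many" in a gap that is common to all nodes of that vertex.

For a vertex $v$, consider the at most $2c$ numbers $\mathrm{pre}(z)$ and $\mathrm{suf}(z)$ of its nodes. One of the $2c+1$ intervals $(Kn^{4i},Kn^{4i+4}]$, for $0\le i\le2c$, contains none of them. Let $K_v$ be its left end. Then $K\le K_v\le K^*$, and each of these numbers is either at most $K_v$ or larger than $n^4K_v$.

**Definition 5.** A node $z$ with vertex $v$ is *prefix-poor* if $\mathrm{pre}(z)\le K_v$, and *suffix-poor* if $\mathrm{suf}(z)\le K_v$. It is *rich* if it is neither.

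Split draws a uniformly random order on the vertices, as in min-wise hashing [6]. This is the only random choice of the algorithm. It orders the rich nodes by their vertices, breaking ties arbitrarily. An answer is *cut* at the least rich node on its path, and is *uncut* if there is none.

The *box* $S_z$ is the set of answers cut at $z$. These are the answers that go through $z$ and avoid all smaller rich nodes. Hence $S_z=X_zY_z$, where $X_z$ and $Y_z$ are the words from the source to $z$ and from $z$ to the sink once those nodes are deleted.

**Lemma 6.** *There are at most $n(K^*)^2$ uncut answers, and they can be listed in polynomial time. Moreover,*
$$\mathbb E\Big[\sum_z\mu(S_z)\Big]\le18c^2\,\mu(S).$$

### 3.2 Cluster

In this subsection, $W$ is the set of words of an arbitrary trellis of size at most $n$, in which a word may label several paths. Let $T\ge n$ be a power of two, and assume $|W|>T$.

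To *sort words around* $x$ is to sort them by distance to $x$, breaking ties lexicographically. The *neighbours* of $x\in W$ are the first $T$ words of $W\setminus\{x\}$ sorted around $x$. In an arbitrary set of words, one word can be a neighbour of exponentially many others. This does not happen in a trellis.

**Lemma 7.** *Each $y\in W$ is a neighbour of at most $n^8T^5$ words. These words, and the neighbours of $y$, can be computed in time polynomial in $T$.*

This gives local access to all but a fraction $1/T$ of the edges of an MST. We cut tours of the resulting forest into short pieces.

**Lemma 8.** *There is a family of sequences of words of $W$, called* strands*, in which some entries are* marked*, with the following properties.*

1. *There are at most $2|W|/T$ strands, each with at most $T^2$ entries.*
2. *Each word of $W$ has exactly one marked occurrence.*
3. *Consecutive entries of a strand are adjacent in a fixed MST of $W$. Each edge of this MST is used at most twice over all strands.*
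4. *The strands that have a marked entry can be listed with delay and space polynomial in $T$.*

Cluster reads these strands and collects their marked words. It closes a *cluster* whenever, at the end of a strand, it holds at least $T$ words. It keeps one cluster in reserve, so that any final remainder can be added to it. The clusters thus partition $W$, and each has between $T$ and $3T^2$ words. With each cluster, it computes a rooted MST and a shortest script for every ordered pair of its words.

For Theorem 2, let $T$ be the least power of two that is at least $n$. We fix a polynomial $B=B(n)$ that bounds the time needed to start Cluster or to obtain its next cluster. It does not depend on $K$.

### 3.3 Enumerate

Set $K=12n^3T^2B$. A box $XY$ is *wide* if both $X$ and $Y$ have at least $3T^2B$ words. Answers outside wide boxes are *leftovers*.

Suppose that $|X_z|<3T^2B$. Since $z$ is rich, (1) gives $|Y_z|\le N/K$, so $|S_z|\le N/(4n^3)$. The same holds if $Y_z$ is small. There are at most $n$ boxes, and Lemma 6 bounds the uncut answers by $N/(4n^2)$. Therefore

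$$\text{there are at most }N/(2n^2)\text{ leftovers.}\tag{2}$$

A *tile* of a wide box $XY$ is a product $CC'$ of a cluster of $X$ and a cluster of $Y$. The tiles partition the box.

**Lemma 9.** *Given two clusters and the previous answer, the answers of their tile can be emitted in time linear in the total length of their scripts. A script from $w$ to $w'$ has length at most $2d(w,w')$. Over all tiles of a wide box $XY$, the scripts have total length at most $128\,\mu(XY)$.*

Computing a cluster may cost more than traversing a tile, so Enumerate handles clusters in *batches* of between $B$ and $2B$. Each side of a wide box has at least $B$ clusters, so such batches can be formed by reading ahead. Obtaining a batch takes time $O(B^2)$.

A *round* traverses all tiles formed by two batches, and there are at least $B^2$ of these tiles. The listing of $Y$ is restarted for each batch of $X$.

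A round that emits $m$ answers from tiles then emits $\lceil m/n^2\rceil$ leftovers, as long as some remain. By (2), tiles contain at least $N/2$ answers, so the leftovers are exhausted. Every answer is thus emitted exactly once.

## 4 Complexity analysis

### 4.1 Length of the output

Leftovers are emitted with shortest scripts. By (2), these have total length at most $N$. Lemmas 6 and 9 then bound the expected total length of all scripts by

$$128\cdot18c^2\mu(S)+N=O(c^2)\cdot\mathrm{opt}.\tag{3}$$

### 4.2 Time complexity of the algorithm

**Preprocessing.** For a fixed query, $n$, $B$, $K^*$ and $N_0$ are polynomial in $|\mathcal D|$. We store the uncut answers and a trimmed trellis for each nonempty box. This takes polynomial time. The leftovers can then be listed in time $O(\lambda)$ each, by depth-first search in the boxes that are not wide.

**One round.** Consider a round that emits $m$ answers from tiles, and whose scripts have total length $L$. Then $L\ge m\ge B^2T^2$.

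- Obtaining the batches takes time $O(B^2)$.
- Traversing the tiles takes time $O(L)$, by Lemma 9.
- The leftovers and their scripts take time $O(\lceil m/n^2\rceil\lambda^2)=O(m)$.

Hence the round takes at most $\gamma L$ steps, for an absolute integer constant $\gamma$. It also takes at most $M$ steps, for some polynomial $M$ in $n$.

**Delay.** We use an output queue, in the manner of Uno [18]. The scripts of a round join the queue when the round ends. Let $b$ be the total length of the queued scripts, let $a\le M$ be the number of steps spent on the current round, and put $\Phi=\gamma b+a$. Each step of Enumerate increases $\Phi$ by at least one, including the step that ends a round.

During the preprocessing, run Enumerate until $\Phi>M$ or it halts. To produce an answer, remove the first script from the queue, run Enumerate again until $\Phi>M$ or it halts, and output the script.

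Since $\Phi>M$ implies $b>0$, the queue is empty only when all answers have been returned. Removing a script of length $\ell$ lowers $\Phi$ by $\gamma\ell$, so the delay is $O(\ell)$. As $\ell\le2d(w,w')$, this proves item 2 of Theorem 2. Summing the delays and applying (3) proves item 3.

### 4.3 Memory usage

Besides the preprocessed data, the algorithm stores two instances of Cluster, $O(B)$ clusters, the current round and the queue. Enumerate runs only while $\Phi\le M$, so the queue has size $O(M)$. All of these are polynomial. This completes the proof of Theorem 2.

## 5 Extensions

### 5.1 Query given as part of the input

We prove Theorem 3. Lemma 8 does not require determinism. We can therefore use the trellis whose layer $j$ consists of pairs $(v,q)\in V\times Q$, with the initial pairs merged into a source and the final pairs into a sink. Its size $n$ is polynomial in $|\mathcal D|$ and $|\mathcal A|$, and its set of words is $S$.

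Let $T$ be the least power of two that is at least $\max(n,2\lambda/\varepsilon)$. Use Theorem 1 to list up to $T+1$ answers. If $N\le T$, output a preorder of an MST, which costs at most $2\,\mathrm{opt}$.

Otherwise, list the strands of $S$ and output the marked entries of each in order, with shortest scripts. By the triangle inequality, a strand costs at most $\lambda$ plus the sum of the distances between its consecutive entries. By Lemma 8, the total is at most

$$2\lambda N/T+2\mu(S)\le(2+\varepsilon)\,\mathrm{opt}.\qquad\square$$

### 5.2 Adaptation to related problems

**All shortest paths.** Without a query, each vertex has one node and we can take $c=1$. An edge then has the same position in every answer that uses it, so $d(w,w')$ is the number of edges of $w'$ absent from $w$. The algorithm is thus optimal, up to an absolute constant, against every output format that names each newly used edge.

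**Walks of a prescribed length.** To list the matching walks of a length $\ell$ given in unary, unroll the database into layers $0,\dots,\ell$. This preserves Hamming distances, so both theorems apply for that distance. On a single vertex with one loop per letter, we obtain instance-optimal Gray codes for the words of length $\ell$ of any fixed regular language.

## 6 Perspectives

Theorem 2 determines, up to a constant factor in data complexity, how much enumeration time can be saved by outputting differences.

The main remaining question is the preprocessing. Its degree is $O(2^{|Q|})$, because of the gaps used in Split. We do not know whether linear preprocessing is possible, even without a query. Nor do we know whether the running time of Theorem 2 can be combined with the polynomial dependence on the query of Theorem 3.

It would also be interesting to choose the order on the vertices deterministically, and to obtain a memoryless version of the algorithm, as [11] does for Theorem 1.

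## Appendix A: Proofs

We use three published results.

- **Cross-sections [1].** The words of a given length accepted by a nondeterministic automaton can be listed in lexicographic order with polynomial delay and space.
- **Symmetry breaking [9].** Consider a directed cycle whose elements have distinct identifiers of $b$ bits. It has a maximal independent set in which membership of an element can be decided in polynomial time from the identifiers within distance $O(\log b)$.
- **Geometric amortization [7].** Suppose that a polynomial-space algorithm lists objects of polynomial size. Suppose that, for a known polynomial $p$ and every $k$, it has produced $k$ objects or halted within $kp(n)$ steps. Then the same objects can be listed, possibly in another order, with polynomial delay and space.

### A.1 Proof of Lemma 6

**Frames.** A *frame* of an answer $w$ is a pair $(x,y)$ such that $w=xuy$ with $u$ nonempty, the node reached after $x$ is prefix-poor, and the node reached after $xu$ is suffix-poor. Its *width* is $|u|=\lambda-|x|-|y|$. Two answers with a common frame are at distance at most its width. There are at most $n^2(K^*)^2$ frames in total.

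Every answer has a frame, because the source is prefix-poor and the sink is suffix-poor. Fix a narrowest frame of each answer $w$, and let $\rho(w)$ be its width. All nodes strictly inside $u$ are rich, since a poor one would give a narrower frame.

An uncut answer therefore has $\rho(w)=1$. It is determined by an arc, one of at most $K^*$ prefixes and one of at most $K^*$ suffixes. Listing these candidates, testing them and removing duplicates proves the first claim.

Let $R(w)$ be the set of vertices of the rich nodes on $w$. If $w$ is cut, then $R(w)\ne\emptyset$ and

$$\rho(w)\le1+c|R(w)|\le2c|R(w)|.\tag{4}$$

Neither $R(w)$ nor $\rho(w)$ depends on the random order.

**Exits.** Let $S_v$ be the set of answers cut at a node with vertex $v$. Thus $w\in S_v$ exactly when $v$ is the least element of $R(w)$. By (F3),

$$\sum_z\mu(S_z)\le2c\sum_v\mu(S_v).\tag{5}$$

Fix a rooted MST of $S$, independently of the random order, and let $\tau$ be its weight. For an answer $w$ other than the root, let $w'$ be its parent and $\delta(w)=d(w,w')$. Fix an alignment of $w$ and $w'$. Call a vertex *touched* for $w$ if it is the target of an unmatched edge of $w$ or $w'$. At most $2\delta(w)$ vertices are touched.

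An answer $w\in S_v$ is an *exit* if it is the root or if $w'\notin S_v$. Keep the MST edges whose ends lie in the same set $S_v$. They weigh at most $\tau$, and they connect each element of $S_v$ to an exit of $S_v$.

We will partition the exits into groups, each contained in one $S_v$, and connect the members of each group by a chain. Two groups can be joined at cost at most $\lambda$. Hence

$$\sum_v\mu(S_v)\le\tau+(\text{weight of the chains})+\lambda\cdot(\text{number of groups}).\tag{6}$$

The root, if it is an exit, forms its own group. For any other exit $w$, let $v^*$ be the least element of $R(w)\cup R(w')$. It lies in only one of these two sets, since otherwise both answers would be in $S_{v^*}$. We distinguish two cases.

**Case 1: $v^*$ is touched.** Group these exits by their set $S_v$ and their chosen frame. There are at most $n^3(K^*)^2$ groups, and each such exit $w$ adds at most $\rho(w)$ to its chain.

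For a fixed answer $w$ with $R(w)\neq\emptyset$, the vertex $v^*$ is uniform in $R(w)\cup R(w')$. It is touched with probability at most $2\delta(w)/|R(w)|$. By (4), the expected weight of these chains is at most

$$\sum_w\rho(w)\,\frac{2\delta(w)}{|R(w)|}\le4c\tau .$$

**Case 2: $v^*$ is not touched.** One of $w,w'$ enters a rich node $z_2$ with vertex $v^*$, and it does so by a matched edge. By the matching edge, the other answer enters a node $z_1$ with the same vertex. This node is not rich, because $v^*$ lies in only one of $R(w)$ and $R(w')$.

Define a word $h$, the *hybrid* of $w$, as follows.

- If $z_1$ is prefix-poor, take the prefix up to $z_1$ of the answer through $z_1$, followed by the suffix from $z_2$ of the other answer.
- Otherwise $z_1$ is suffix-poor. Take the prefix up to $z_2$, followed by the suffix from $z_1$.

The hybrid need not be an answer. It is obtained by cutting the alignment and replacing one part of $w$ with the corresponding part of $w'$. Therefore $d(w,h)\le\delta(w)$.

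There are few hybrids. Fix $z_1$ and $z_2$, and suppose that $z_1$ is prefix-poor. The gap in the definition of $K_{v^*}$ gives $\mathrm{pre}(z_1)\le\mathrm{pre}(z_2)/n^4$. By (1), this pair of nodes yields at most

$$\mathrm{pre}(z_1)\,\mathrm{suf}(z_2)\le N/n^4$$

hybrids. The suffix-poor case is symmetric. Over all pairs of nodes, there are at most $N/n^2$ hybrids.

Group these exits by their set $S_v$ and their hybrid. There are at most $N/n$ groups. Two members $w_1,w_2$ of a group are at distance at most $\delta(w_1)+\delta(w_2)$, so these chains weigh at most $2\tau$.

**Conclusion.** Since $\lambda<n$ and $N>N_0$, the last term of (6) is at most $\lambda+2N$. Hence

$$\mathbb E\Big[\sum_v\mu(S_v)\Big]\le(4c+3)\tau+\lambda+2N\le(4c+5)\mu(S)\le9c\,\mu(S).$$

Together with (5), this proves the lemma. $\square$

### A.2 Proof of Lemma 7

We first show that, given nodes $p,p'$ and a word $u$ of length at most $n$, the first $O(T)$ words of $W(p,p')$ sorted around $u$ can be computed in polynomial time.

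The words of $W(p,p')$ within distance $k$ of $u$ are accepted by a nondeterministic automaton of polynomial size. It records a node, a position in $u$ and a number of edits. Using [1], list these words for $k=0,1,2,\dots$, skip those already found, and stop when enough have been found or $k$ exceeds $n$. In particular, the neighbours of any word can be computed.

Now suppose that $y$ is a neighbour of $x$, and let $\delta=d(x,y)\ge1$. Every other word that is strictly closer to $x$ precedes $y$. Thus

$$\text{at most }T\text{ words of }W\text{, including }x\text{, are at distance less than }\delta\text{ from }x.\tag{7}$$

Let $k=\lceil\delta/2\rceil-1$, so that $2k<\delta\le2k+2$. In an alignment of $x$ and $y$, isolate the $(k+1)$-th operation and the last operation, which may coincide. This gives factorizations $x=x_1\cdots x_5$ and $y=y_1\cdots y_5$, possibly with empty factors. For each $i$, either $|x_i|\le1$ or $d(x_i,y_i)\le k$.

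Fix a path labeled $x$, and let $p_0,\dots,p_5$ be its nodes at the boundaries of the factors. We claim that $x_i$ is among the first $T$ words of $W(p_{i-1},p_i)$ sorted around $y_i$.

If $|x_i|\le1$, this set has at most $n\le T$ words. Otherwise, let $f$ be a word of the set that does not come after $x_i$. Then $d(f,y_i)\le k$, and so $d(f,x_i)\le2k<\delta$. Replacing $x_i$ with $f$ gives a word of $W$ at distance less than $\delta$ from $x$. Distinct choices of $f$ give distinct words, so (7) proves the claim.

Given $y$, the word $x$ is therefore determined by four nodes, four positions in $y$ and five ranks of at most $T$. This leaves at most $n^8T^5$ candidates. We construct each of them and test whether $y$ is one of its neighbours. $\square$

### A.3 Proof of Lemma 8

**A forest.** Order the pairs $\{x,y\}$ of distinct words by distance, then by their smaller word, then by their larger word. For a fixed $x$, this agrees with sorting the words $y$ around $x$.

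For a pair $e$ and an end $x$ of $e$, let $H(x,e)$ be the set of words reachable from $x$ through pairs smaller than $e$. Kruskal's algorithm builds the MST that consists of the pairs $e=\{x,y\}$ with $y\notin H(x,e)$. Let $F$ be the forest of those MST edges $e$ that have an end $x$ with $|H(x,e)|\le T$.

Every tree of $F$ has more than $T$ words. Indeed, suppose that a tree has at most $T$ words. It is not all of $W$, so let $e=\{x,y\}$ be the least pair that leaves it, with $x$ inside. Then $H(x,e)$ is contained in the tree. Hence $e\in F$, a contradiction.

**Local access.** If $e=\{x,y\}$ and $|H(x,e)|\le T$, then fewer than $T$ pairs at $x$ precede $e$, so $y$ is a neighbour of $x$. Lemma 7 thus provides polynomially many candidates for the edges of $F$ at any given word.

To test a candidate $e$ from its end $x$, explore $H(x,e)$ using only the lists of neighbours, and abort once more than $T$ words are found. If the search does not abort, it finds all of $H(x,e)$. To see this, suppose that a visited word has a pair smaller than $e$ leading to a non-neighbour. Then its pairs to all $T$ neighbours are also smaller than $e$, and the search aborts.

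The edges of $F$ at any word can therefore be computed in polynomial time.

**Tours.** A *dart* is an oriented edge $(x,y)$ of $F$. Its successor is $(y,x')$, where $x'$ follows $x$ in the cyclic lexicographic order of the words adjacent to $y$ in $F$. The darts of each tree form a single cycle under this map, as in the traversal of [10]. Each cycle has at least $2T$ darts. Successors and predecessors are computable in polynomial time.

Apply symmetry breaking $\log_2T$ times to each cycle, using the darts as their own identifiers. Each application is made to the cycle of darts that survived the previous one, and a lone survivor is kept.

Consecutive elements of a maximal independent set of a cycle are two or three steps apart. At the end, consecutive survivors are therefore at least $T$ and at most $3^{\log_2T}\le T^2$ darts apart. This includes the case of a lone survivor, where the gap is the whole cycle.

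The survival of a dart depends only on the darts within $O(T^2\log n)$ steps. It can be decided in polynomial time by constructing that part of the cycle, or the whole cycle if it is shorter.

**Strands.** Cut each cycle just before each survivor, and replace each dart $(x,y)$ with the word $x$. The resulting sequences are the strands. Mark the entry that comes from $(x,y)$ when $y$ is the least word adjacent to $x$ in $F$.

There are at most $2|W|$ darts, no word is isolated in $F$, and each edge has two darts. This gives items 1 to 3.

For item 4, note that the strand in which a given word is marked can be computed in polynomial time. Scan $W$ in lexicographic order using [1], and output a strand when the scan reaches its least marked word.

Once $kT^2$ words have been scanned, all strands in which they are marked have been output, and there are at least $k$ of those. Geometric amortization [7] turns this procedure into one with polynomial delay and space. $\square$

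### A.4 Proof of Lemma 9

**The product metric.** On the box $XY$, define

$$d^+(xy,x'y')=d(x,x')+d(y,y').$$

This is a metric bounded by $\lambda$. We claim that $d\le d^+\le2d$. The first inequality is clear, and $d^+=d$ for the Hamming distance.

For the Levenshtein distance, cut an alignment of $xy$ and $x'y'$ after $x$. This gives $x'y'=uv$ with $d(x,u)+d(y,v)=d(xy,x'y')$. Since $u$ and $x'$ are prefixes of one word and $|x'|=|x|$,

$$d(u,x')=\big||u|-|x|\big|\le d(x,u).$$

Thus $d(x,x')\le2d(x,u)$. Symmetrically $d(y,y')\le2d(y,v)$, which proves the claim.

Write $\mu^+$ for $\mu$ computed with $d^+$, so that $\mu^+\le2\mu$. Under $d^+$, the components of a product at threshold $r$ are the products of the components of its factors. By (F1), for all $X'\subseteq X$ and $Y'\subseteq Y$,

$$\mu^+(X'Y')=\sum_{r=0}^{\lambda-1}\kappa_r(X')\,\kappa_r(Y').\tag{8}$$

**Traversing a tile.** In the rooted MSTs of the clusters $C$ and $C'$, let $\omega(x)$ be the distance from $x$ to its parent, with $\omega=\infty$ at the roots.

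Define a tree on $CC'$, rooted at the concatenation of the two roots. The parent of any other word $xy$ is obtained by replacing $x$ with its parent if $\omega(x)\le\omega(y)$, and by replacing $y$ with its parent otherwise. The sum of the two depths decreases, so this is a spanning tree. It is built in time $O(|C||C'|)$.

The edge above $xy$ has length $\min(\omega(x),\omega(y))$. By (F1), exactly $\kappa_r(C)\kappa_r(C')-1$ edges of this tree are longer than $r$. By (8), its weight is $\mu^+(CC')-\lambda$.

Emit the tile in preorder. For the first answer, compute a shortest script from the previous answer, or write the answer in full if there is none. This takes time $O(\lambda^2)$, and $\lambda^2\le T^2\le|C||C'|$.

For each later step from $xy$ to $x'y'$, copy the stored script from $x$ to $x'$. Then copy the one from $y$ to $y'$, with its positions shifted by $|x|$. The resulting script has length $d^+\le2d$.

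Every script is nonempty, so the total time is linear in the total length of the scripts. By (F2), this length is at most $2\mu^+(CC')$.

**Summing over the tiles.** Identify a strand $P$ with the set of all its entries, marked or not. Then $\kappa_r(P)$ is at most one plus the number of its consecutive pairs at distance greater than $r$. Lemma 8 and (F1) give

$$\sum_{P\text{ strand of }X}\kappa_r(P)\le2\Big(\kappa_r(X)+\frac{|X|}T\Big),$$

and likewise for $Y$. Using (8), the bounds $\kappa_r(X)\le|X|$ and $\kappa_r(Y)\le|Y|$, and $\lambda\le T$, we obtain

$$\sum_{P,P'}\mu^+(PP')\le4\sum_{r=0}^{\lambda-1}\Big(\kappa_r(X)\kappa_r(Y)+\frac{3|X||Y|}T\Big)\le4\mu^+(XY)+12|X||Y|\le16\,\mu^+(XY).$$

Each tile is a union of products of the marked words of two strands, and each pair of strands contributes to at most one tile. Both parts of (F3) therefore give

$$\sum_{C,C'}\mu^+(CC')\le32\,\mu^+(XY)\le64\,\mu(XY).$$

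The scripts have at most twice this total length, that is, at most $128\,\mu(XY)$. $\square$
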